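\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[The Bardos--Tartar problem with weak dissipation]{The Bardos--Tartar problem for quasi-geostrophic and Navier--Stokes flows with weak dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bardos--Tartar problem asks whether the states reached by a dissipative flow at a fixed positive time are dense. We answer it affirmatively for dissipation $(-\Delta)^{\kappa/2}$ weaker than the Laplacian. On the sphere, the solutions that exist for all negative times are dense for the surface quasi-geostrophic and Navier--Stokes equations whenever $1<\kappa\le2$. On the torus the same holds for $\kappa>7/4$ and $\kappa>3/2$ respectively. There we also show that Gevrey and analytic states are approximated at the rate of the linear equation. The proof combines time-dependent exponential weights with a commutator estimate that involves only radial differences of frequencies.
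\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be the torus $\T^2=\R^2/(2\pi\mathbb Z)^2$ or the unit sphere $\Sp^2$. The subject of this paper is the family of equations
\begin{equation}\label{QG}
\partial_t\theta+u\cdot\nabla\theta+\Lambda^\kappa\theta=0,\qquad u=\nabla^\perp\Lambda^{-\beta}\theta,
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$, the scalar $\theta$ has mean zero, $1\le\beta\le2$ and $1<\kappa\le2$. For $\beta=1$ this is the subcritical surface quasi-geostrophic equation (QG). For $\beta=2$ it is the vorticity form of the Navier--Stokes equations, which are called hypodissipative if $\kappa<2$. Smooth data give global smooth solutions forward in time, while the backward problem is ill posed.

Bardos and Tartar \cite{BT} asked whether the range of the time-$T$ map of the two-dimensional Navier--Stokes equations is nevertheless dense in the energy space. Constantin, Foias, Kukavica and Majda \cite{CFKM} constructed invariant sets of periodic solutions that exist for all time and have bounded Dirichlet quotient, and proved their density in a weaker norm. Vukadinovic \cite{V} obtained density in the energy norm for a class of filtered equations, and Guo and Titi \cite{GT} studied the hyperviscous equations. Very recently, Barnes, Liew and Titi \cite{BLT} proved the conjecture for the periodic Navier--Stokes equations with a steady force, together with its hyperviscous analogue. We know of no density result in the energy norm for $\kappa<2$ or for QG, and of no earlier rate of approximation for Gevrey states.

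We prove that eternal solutions of \eqref{QG} are dense in $C^\infty$. On the sphere this holds in the whole range of parameters above. On the torus it holds for $\kappa>2-\beta/4$. In that case a state in the Gevrey class of exponent $\alpha\le1$ lies within $Ce^{-cN^\alpha}$ of an eternal solution whose mean frequency never exceeds $N$. This is the order of accuracy of Fourier truncation.

The difficulty below $\kappa=2$ can be seen from a count of powers. The construction of \cite{CFKM} prescribes all modes up to frequency $N$. On the torus it leaves a remainder whose energy may be of order $N^2$, concentrated just outside the circle $|k|=N$. This remainder lives for a time $N^{-\kappa}$, so its Reynolds stress could move the low modes by $N^{2-\kappa}$. The count is borderline for the Laplacian and fails for every weaker dissipation.

Our way of overcoming this resembles the method by which Biswas \cite{B} proved Gevrey regularity for the supercritical QG; see \cite{FT} for its origin and \cite{Li} for the optimal exponent. In \cite{B} the equation is conjugated by a time-dependent exponential weight. The weight is then commuted through the transport term, so that the cancellation survives and only a difference of symbols has to be estimated. Our main weight is $e^{2N^\kappa t}(\Lambda^\beta-N^\beta)$. It changes sign and is used backward in time, so the estimate of \cite{B} cannot be quoted. We use Theorem \ref{thm:comm}, which shows that the commutator is small on functions concentrated near a circle in frequency space. Two Gevrey weights, one running backward and one forward, then give the exponential rate. The invariant cone and the degree argument of Section 3 come from \cite{CFKM}. The correction of low modes in Section 5.3 is of Lyapunov--Perron type.

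Section 2 contains the statements and Section 3 the preliminary material. The commutator estimate is proved in Section 4 and the remaining results in Section 5.

\section{Main Results}

Let $H$ be the space of real mean-zero functions in $L^2(\Omega)$, with normalized measure, norm $\|\cdot\|$ and inner product $\ip{\cdot}{\cdot}$. We use the unknown $a=\Lambda^{-\beta/2}\theta$, so that $\|a\|^2$ is the energy. Then \eqref{QG} becomes
\begin{equation}\label{eq}
a'+\Lambda^\kappa a+B(a,a)=0,
\end{equation}
where $B$ is the symmetric bilinear map determined by
\[
B(v,v)=\Lambda^{-\beta/2}\big(\nabla^\perp\Lambda^{-\beta/2}v\cdot\nabla\Lambda^{\beta/2}v\big).
\]
By a solution we always mean a smooth solution. For $N>0$ let $\cM_N$ be the set of values $a(0)$ of solutions defined for all $t\in\R$ and satisfying
\begin{equation}\label{cone}
\|\Lambda^{\beta/2}a(t)\|\le N^{\beta/2}\|a(t)\|\qquad(t\in\R).
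\end{equation}
These sets are invariant under the flow and increase with $N$.

\subsection{A commutator estimate}
On the torus, $v_k$ denotes the Fourier coefficient of $v$ at $k\in\mathbb Z^2\setminus\{0\}$. For a positive weight $w$ put
\[
\nu=1-\frac\beta2,\qquad [\varphi]=\sum_k|k|^{1+\nu}|\varphi_k|,\qquad |v|_w=\sum_k|k|\,w(k)|v_k|.
\]
We write $|v|_1$ when $w\equiv1$. The multiplier $d=|\Lambda-N|$, with symbol $d_k=\big||k|-N\big|$, measures the distance to the circle of radius $N$.

\begin{theorem}\label{thm:comm}
Let $v,z,\varphi\in H$ be smooth, and set $\psi=\Lambda^{-\beta/2}v$ and $\chi=\Lambda^{-\beta/2}\varphi$. On either surface,
\begin{equation}\label{id}
\ip{B(v,v)}{\varphi}=\tfrac12\big\langle[\Lambda^\beta,\nabla^\perp\chi\cdot\nabla]\psi,\psi\big\rangle,
\qquad |\ip{B(v,v)}{\varphi}|\le C_\varphi\|v\|^2,
\end{equation}
where $C_\varphi$ depends on finitely many derivatives of $\varphi$. On the torus, for every $N>0$,
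\begin{gather}
|B(v,z)_k|\le|k|^{1+\nu}\|v\|\|z\|,\qquad |B(v,v)_k|\le2|k|^\nu\|v\|\|dv\|,\label{c1}\\
|\ip{B(v,z)}{\varphi}|\le[\varphi]\|v\|\|z\|,\qquad |\ip{B(v,v)}{\varphi}|\le2[\varphi]\|v\|\|d^{1/2}v\|.\label{c2}
\end{gather}
If moreover $w(j+l)\le w'(j)w''(l)$ for all $j,l$, then
\begin{equation}\label{c3}
|\Lambda^{-1}B(v,z)|_w\le4|v|_{w'}|z|_{w''}.
\end{equation}
\end{theorem}

\subsection{Density of eternal solutions}

\begin{theorem}\label{thm:sphere}
Let $\Omega=\Sp^2$, $1\le\beta\le2$ and $1<\kappa\le2$. Then $\bigcup_N\cM_N$ is dense in $H\cap C^\infty$ for the $C^\infty$ topology.
\end{theorem}

\begin{theorem}\label{thm:torus}
Let $\Omega=\T^2$, $1\le\beta\le2$ and $2-\beta/4<\kappa\le2$. Suppose that $p\in H$ and $\|e^{\rho\Lambda^\alpha}p\|<\infty$, where $0<\alpha\le1$ and $\rho>0$. For every $s\ge0$ there is a constant $C$ such that
\begin{equation}\label{rate}
\inf_{a_0\in\cM_N}\|\Lambda^s(a_0-p)\|\le C\exp\Big(-\frac{\alpha\rho}{30}N^\alpha\Big)\qquad(N\ge1).
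\end{equation}
In particular, $\bigcup_N\cM_N$ is dense in $H\cap C^\infty$ for the $C^\infty$ topology.
\end{theorem}

\begin{cor}\label{cor}
Under the hypotheses on $\Omega,\beta,\kappa$ of either theorem, the range of the time-$T$ map of \eqref{eq} is dense in $H\cap H^s$ for all $T>0$ and $s\ge0$. For $p$ as in Theorem \ref{thm:torus} and $0<\varepsilon<1/2$, there is a solution with
\[
\|\Lambda^s(a(T)-p)\|\le\varepsilon,\qquad \|a(0)\|\le C\exp\big(CT\log^{\kappa/\alpha}(1/\varepsilon)\big),
\]
where $C$ does not depend on $T$ or $\varepsilon$.
\end{cor}

The corollary follows from the two theorems, the invariance of $\cM_N$, and the growth bound \eqref{growth} below.

\begin{rem}
For the linear equation, $\cM_N$ is the span of the modes with $|k|\le N$. Thus \eqref{rate} and the size of the datum in Corollary \ref{cor} are those of the linear problem, up to the constants in the exponents. When $\beta=\kappa=2$ on the torus, density is the theorem of \cite{BLT}, and we claim only the quantitative statements.
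\end{rem}

\begin{rem}
We do not settle the case $\kappa\le1$, nor the range $1<\kappa\le2-\beta/4$ on the torus, and we do not claim that these thresholds are sharp. The sphere is more favorable because the gaps in the spectrum of $\Lambda$ have size one there, whereas on the torus we use gaps of size $1/N$. Forces and no-slip boundaries are not treated.
\end{rem}

\section{Notation and Preliminaries}

We write $X\lesssim Y$ for $X\le CY$ with $C$ independent of $N$. We write $X\lessapprox Y$ when a fixed power of $\log N$ is also allowed.

\subsection{Cancellation and smoothing}
The transport term conserves both the energy and the $L^2$ norm of $\theta$. Hence, if $L$ is any linear combination of $I$ and $\Lambda^\beta$, then
\begin{equation}\label{cancel}
\ip{B(v,v)}{Lv}=0,\qquad 2\ip{B(U,v)}{Lv}=-\ip{B(v,v)}{LU}.
\end{equation}
The second identity is the derivative of the first in the direction $U$.

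The next lemma is standard for subcritical equations (compare \cite{CW}). We recall the argument because we need its polynomial form.

\begin{lemma}\label{lem:smooth}
Smooth data generate unique global forward solutions, which depend continuously on the data in $C^\infty$. For each $s\ge0$ there is $C_s$ such that
\begin{equation}\label{smooth}
\|\Lambda^sa(t)\|\le C_s\big(1+\|a(0)\|+t^{-1}\big)^{C_s}\qquad(0<t\le1).
\end{equation}
\end{lemma}

\begin{proof}
The energy decreases, and $\frac{d}{dt}\|\theta\|^2=-2\|\Lambda^{\kappa/2}\theta\|^2$. Interpolating $\|\theta\|$ between $\|a\|$ and $\|\Lambda^{\kappa/2}\theta\|$ gives $\|\theta(t)\|^2\lesssim t^{-\beta/\kappa}\|a(0)\|^2$.

The drift is divergence free and $e^{-t\Lambda^\kappa}$ is a symmetric Markov semigroup. Nash's argument \cite{N} therefore gives $\|\theta(2t)\|_{L^\infty}\lesssim t^{-1/\kappa}\|\theta(t)\|$, and the $L^\infty$ norm does not increase.

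Let $s\ge1$ and $r=s+1-\kappa/2$, and fix $n<\infty$ with $2/n<\kappa-1$. The map $\theta\mapsto u$ has order at most zero. By the fractional Leibniz rule and the Sobolev embedding,
\[
\|u\theta\|_{H^r}\lesssim\|\theta\|_{L^\infty}\|\theta\|_{H^{r+2/n}},\qquad r+2/n<s+\kappa/2.
\]
Insert this in the $H^s$ energy identity and interpolate with $L^2$. If $A\ge1$ bounds $\|\theta\|_{L^\infty}$, then $y=\|\Lambda^s\theta\|^2$ satisfies
\[
y'+cA^{-C}y^{1+\kappa/(2s)}\le CA^C.
\]
This proves \eqref{smooth} and excludes blow-up of the local smooth solution. Uniqueness and continuity follow from the usual energy estimate for differences.
\end{proof}

\subsection{The invariant cone}
Let $N\ge1$ lie outside the spectrum of $\Lambda$. Let $P$ be the spectral projection onto $\Lambda<N$, and let $Q=I-P$. Put
\begin{gather*}
\gamma=N^\kappa,\qquad K=\Lambda^\kappa-\gamma,\qquad D=N^{1-\beta}(\Lambda^\beta-N^\beta),\\
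q(v)=\ip{Dv}{v},\qquad \cE(v)=\ip{Dv}{Kv}.
\end{gather*}
Condition \eqref{cone} reads $q(a(t))\le0$. The symbols of $D$ and $K$ have the same sign, and
\begin{equation}\label{symb}
|D|\ge d,\qquad |K|\ge N^{\kappa-1}d,\qquad \cE(v)\ge N^{\kappa-1}\|dv\|^2.
\end{equation}
On the part of the spectrum where $\Lambda\le3N$ we also have $|D|\lesssim d$ and $|K|\lesssim N^{\kappa-1}d$. On $PH$ we have $|D|\le N$.

\begin{lemma}\label{lem:cone}
Let $a$ be a solution on $[t_1,t_2]$ with $q(a(t_1))\le0$. Then $q(a)\le0$ on $[t_1,t_2]$, and
\begin{gather}
2\int_{t_1}^{t_2}e^{2\gamma(t-t_2)}\cE(a)\,dt\le-q(a(t_2)),\label{carl}\\
\|a(t_1)\|\le Ce^{\gamma(t_2-t_1)}\|a(t_2)\|,\label{growth}
\end{gather}
where $C$ depends only on $\beta$ and $\kappa$.
\end{lemma}

\begin{proof}
By \eqref{cancel}, $\frac{d}{dt}\big(e^{2\gamma t}q(a)\big)=-2e^{2\gamma t}\cE(a)$. This gives the first two assertions. For $x\ge0$ we have
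\[
x^\kappa-1-\frac\kappa\beta(x^\beta-1)\le C(x^\beta-1)(x^\kappa-1).
\]
Indeed, the right side is positive for $x\ne1$, has a zero of order exactly two at $1$, and dominates at infinity, while the left side vanishes to second order at $1$. Since $q(a)\le0$, it follows that $\ip{Ka}{a}\le C\cE(a)/N$. Now integrate
\[
\frac{d}{dt}\big(e^{2\gamma t}\|a\|^2\big)=-2e^{2\gamma t}\ip{Ka}{a},
\]
and use \eqref{carl} together with $-q(a)\le N\|a\|^2$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $F:H\cap H^3\to PH$ be continuous with bounded range. There is a solution on $\R$ which satisfies \eqref{cone} and $Pa(0)=F(a(0))$.
\end{lemma}

\begin{proof}
Fix $T>0$. For $x\in PH$ let $a_x$ be the solution with $a_x(-T)=x$. It satisfies $q(a_x)\le0$ for $t\ge-T$. If $d_{\min}$ is the distance from $N$ to the spectrum, then
\[
d_{\min}\|Qa_x\|^2\le N\|Pa_x\|^2.
\]
By \eqref{growth}, $\|Pa_x(t)\|\to\infty$ as $\|x\|\to\infty$, uniformly for $t\in[-T,0]$. The homotopy
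\[
x\mapsto Pa_x(-T+\lambda T)-\lambda F(a_x(0)),\qquad0\le\lambda\le1,
\]
thus has no zero on a large sphere of the finite-dimensional space $PH$. At $\lambda=0$ it is the identity. By Brouwer's degree it has a zero at $\lambda=1$.

For the corresponding solution, $\|a_x(0)\|$ is bounded independently of $T$. By \eqref{growth} and \eqref{smooth}, a subsequence converges in $C^\infty$ on compact time intervals as $T\to\infty$. The limit has the required properties.
\end{proof}

\subsection{Admissible radii on the torus}
We call $N$ \emph{admissible} if
\begin{equation}\label{adm}
d_k\ge\frac{c_0}{N}\quad\text{for all }k,\qquad\sum_{|k|\le2N}\frac1{d_k}\le C_0N\log N.
\end{equation}
With suitable absolute constants, every interval $[n,n+1]$ with $n\ge2$ contains an admissible number. To see this, note that an annulus of unit width and radius at most $3n$ contains $O(n)$ lattice points. Remove from $[n,n+1]$ the numbers within $c_0/n$ of some $|k|$. For small $c_0$, a set $E$ of measure at least $1/2$ remains.

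Integrate the sum in \eqref{adm} over $N\in E$. Each of the $O(n)$ nearest lattice points contributes $O(\log n)$, and the annulus at distance $j\ge1$ contributes $O(n/j)$. The integral is therefore $O(n\log n)$, and some $N\in E$ is admissible.

\section{Proof of Theorem \ref{thm:comm}}

The operator $X=\nabla^\perp\chi\cdot\nabla$ is skew-symmetric. Integration by parts gives
\[
\ip{B(v,v)}{\varphi}=\int\chi\,\nabla^\perp\psi\cdot\nabla\Lambda^\beta\psi=\ip{\Lambda^\beta\psi}{X\psi}=\tfrac12\ip{[\Lambda^\beta,X]\psi}{\psi}.
\]
The commutator is a pseudodifferential operator of order $\beta$, so it maps $H^{\beta/2}$ to $H^{-\beta/2}$. This proves \eqref{id}.

On the torus, $B(v,z)_k=\sum_{j+l=k}c(j,l)v_jz_l$, with the symmetric kernel
\[
c(j,l)=-\frac{(j^\perp\cdot l)\,(|l|^\beta-|j|^\beta)}{2\,(|j||l||k|)^{\beta/2}}.
\]
Suppose that $|j|\le|l|$. We have $|j^\perp\cdot l|=|j^\perp\cdot k|\le|j||k|$. By the mean value theorem, $|l|^\beta-|j|^\beta\le2|l|^{\beta-1}(|l|-|j|)$. Hence
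\begin{equation}\label{kernel}
|c(j,l)|\le|k|^\nu\Big(\frac{|j|}{|l|}\Big)^\nu\big(|l|-|j|\big).
\end{equation}

The radial difference $|l|-|j|$ is at most $|k|$, and it is also at most $d_j+d_l$. These two bounds and the Cauchy--Schwarz inequality give \eqref{c1} and the first part of \eqref{c2}. Since $|k|\ge1$, we also have
\[
\min\{|k|,d_j+d_l\}\le|k|\big(d_j^{1/2}+d_l^{1/2}\big),
\]
which gives the second part of \eqref{c2}.

Finally, $|k|\le2|l|$, so \eqref{kernel} yields $|c(j,l)|\le2|j|^\nu|k|\le4|j||l|$. Multiplying by $w(k)$ and summing proves \eqref{c3}. \qed

\section{Proof of Main Results}

\subsection{Proof of Theorem \ref{thm:sphere}}
Consecutive eigenvalues $\sqrt{l(l+1)}$ of $\Lambda$ differ by more than $1$. Let $N$ run through the midpoints between them, so that $d\ge1/2$.

Let $\Pi$ be the projection onto $\Lambda\le m$, fix $p\in\Pi H$, and take $N\ge2m$. Lemma \ref{lem:degree} provides a solution satisfying \eqref{cone}, with $a(0)=p+h$ and $h\in QH$. We show that $h\to0$ as $N\to\infty$.

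On $\Pi H$ put $\|x\|_*^2=-q(x)/N$. This quantity lies between $\|x\|^2/2$ and $\|x\|^2$. We have
\[
q(a(0))\ge-N\|p\|_*^2+\tfrac12\|h\|^2,\qquad \cE(a)\ge(\gamma-m^\kappa)N\|\Pi a\|_*^2.
\]
Thus \eqref{carl} gives, for every $\tau>0$,
\begin{equation}\label{sat}
\|p\|_*^2-\frac{\|h\|^2}{2N}\ge2(\gamma-m^\kappa)\int_{-\tau}^0e^{2\gamma t}\|\Pi a(t)\|_*^2\,dt.
\end{equation}

By \eqref{id}, $\|\Pi a'\|\lesssim1+\|a\|^2$. Together with \eqref{growth}, this implies
\[
\|\Pi a(t)\|_*^2\ge\|p\|_*^2-C\gamma^{-1}(1+\|h\|^2)e^{-2\gamma t}\qquad(t\le0).
\]
Choose $\tau$ so that $e^{-2\gamma\tau}=\gamma^{-1}$. The right side of \eqref{sat} is then at least
\[
\|p\|_*^2-C\gamma^{-1}(1+\|h\|^2)\log N.
\]
The leading terms cancel, and we are left with
\[
\|h\|^2\lesssim N^{1-\kappa}(1+\|h\|^2)\log N.
\]
Since $\kappa>1$, we conclude that $h\to0$.

Let $U$ be the forward solution with $U(0)=p$. By \eqref{cancel} and \eqref{id},
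\[
\tfrac12\tfrac{d}{dt}\|a-U\|^2\le\ip{B(a-U,a-U)}{U}\lesssim\|a-U\|^2\qquad(0\le t\le1).
\]
Hence $a(t)\to U(t)$ in $H$. For fixed $t\in(0,1]$ the convergence holds in $C^\infty$, by \eqref{smooth} and interpolation. As $a(t)\in\cM_N$, the state $U(t)$ lies in the closure of $\bigcup_N\cM_N$. Letting $t\to0$ shows that $p$ lies in this closure, and such $p$ are dense. \qed

\subsection{An a priori estimate on the torus}
On the torus the gaps are too small for the preceding argument. The next proposition is the central step. It says that a solution in the cone is close to a smooth approximate solution as soon as their modes below $N$ are close at the final time.

The assumption $\kappa>2-\beta/4$ is equivalent to
\[
\eta:=\min\{\kappa-\tfrac32,\ 2\kappa-3-\nu\}>0.
\]

\begin{prop}\label{prop}
Let $\Omega=\T^2$, $\kappa>2-\beta/4$ and $M\ge1$. Let $N$ be admissible and sufficiently large, depending on $M$, and put $\tau_0=\gamma^{-1}\log^2N$. Suppose that $U\in C^1([-\tau_0,0];PH)$ satisfies $\sum_k|k|^3|U_k(t)|\le M$. Let $a$ be a solution on $[-\tau_0,0]$ with $q(a)\le0$. Set
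\begin{gather*}
h=a-U,\qquad R=U'+\Lambda^\kappa U+B(U,U),\\
r=\sup_t\|R(t)\|+N^{1/2}\|Ph(0)\|.
\end{gather*}
If $r\le1$, then
\[
\|h(0)\|\le C_M\big(Ne^{-\log^2N}+N^{1/2}r\big).
\]
\end{prop}

\begin{proof}
The function $v=e^{\gamma t}h$ solves
\begin{equation}\label{v}
v'+Kv+2B(U,v)+e^{-\gamma t}B(v,v)=-e^{\gamma t}R.
\end{equation}
Write $v^0=v(0)$, and define
\[
b(\tau)^2=q(Qv^0)+r^2+\int_{-\tau}^0\cE(v)\,dt.
\]
Since $Qv^0=Qa(0)$ and $q(a(0))\le0$, we have $b(0)^2\le N\|Pa(0)\|^2+1\lesssim N$. Let $\tau$ be the largest number in $(0,\tau_0]$ such that
\begin{equation}\label{stop}
e^{\gamma\tau}b(\tau)\le N^{1/2}\log N.
\end{equation}
From now on $b=b(\tau)$ and $t\in[-\tau,0]$.

Let $\bar v$ be the part of $v^0$ with $|k|\le2N$. By \eqref{symb}, $\|d^{1/2}v^0\|\le b$. Hence \eqref{adm} gives
\begin{equation}\label{v0}
\|v^0\|\lesssim N^{1/2}b,\qquad\sum_k|\bar v_k|\lessapprox N^{1/2}b,\qquad\|v^0-\bar v\|\le N^{-1/2}b.
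\end{equation}
Put $y=\|dv\|$. By \eqref{symb}, $\int_{-\tau}^0y^2\le N^{1-\kappa}b^2$. The Cauchy--Schwarz inequality and \eqref{stop} give
\begin{equation}\label{y}
\int_{-\tau}^0y\,dt\lessapprox N^{1/2-\kappa}b,\qquad\int_{-\tau}^0e^{-\gamma t}y\,dt\lessapprox N^{1-\kappa}.
\end{equation}

\emph{Step 1: the weighted energy changes little.}
From \eqref{v} and \eqref{cancel},
\[
\tfrac12\tfrac{d}{dt}\|v\|^2=-\ip{Kv}{v}+\ip{B(v,v)}{U}-e^{\gamma t}\ip{R}{v}.
\]
For $|k|>2N$ the symbol of $D$ exceeds $N$. Therefore
\[
|\ip{Kv}{v}|\lesssim N^{\kappa-1}y\|v\|+\cE(v)/N.
\]
Let $V=\sup_t\|v(t)\|$. Using \eqref{c2} and \eqref{y}, we find
\[
\big|\|v(t)\|^2-\|v^0\|^2\big|\lessapprox N^{-1/2}bV+N^{-1}b^2+N^{-\kappa}(V^2+bV).
\]
For large $N$ it follows that
\begin{equation}\label{energy}
V\lesssim N^{1/2}b,\qquad\big|\|v(t)\|^2-\|v^0\|^2\big|\lessapprox b^2.
\end{equation}

\emph{Step 2: the individual modes change little.}
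For $|k|\le3N$, equations \eqref{v} and \eqref{c1} give
\[
|v_k'|\lesssim N^{\kappa-1}y+N^{1+\nu}V+e^{-\gamma t}N^\nu Vy+b.
\]
Set $\Theta=N^{3/2+\nu-\kappa}$, which is at least $N^{-1/2}$, and let $\zeta=v-\bar v$. Integrating in time and using \eqref{v0}--\eqref{energy}, we obtain
\begin{equation}\label{zinf}
\sup_{|k|\le3N}|\zeta_k(t)|\lessapprox\Theta b.
\end{equation}
Since $\|\zeta\|^2=\|v\|^2-\|\bar v\|^2-2\ip{\zeta}{\bar v}$, the same estimates yield
\begin{equation}\label{z2}
\|\zeta(t)\|^2\lessapprox N^{1/2}\Theta b^2.
\end{equation}

\emph{Step 3: the commutator.}
Let $\varphi=DU(t')$ for any $t'\in[-\tau_0,0]$. Then $\varphi\in PH$ and $[\varphi]\le MN$. Expand
\[
B(v,v)=B(\bar v,\bar v)+2B(\bar v,\zeta)+B(\zeta,\zeta).
\]
The second inequality in \eqref{c2} gives
\[
|\ip{B(\bar v,\bar v)}{\varphi}|\lesssim N^{3/2}b^2.
\]
Only the modes of $\zeta$ with $|k|\le3N$ contribute to the middle term. Thus \eqref{kernel}, \eqref{v0} and \eqref{zinf} give
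\[
|\ip{B(\bar v,\zeta)}{\varphi}|\le[\varphi]\sum_j|\bar v_j|\,\sup_{|k|\le3N}|\zeta_k|\lessapprox N^{3/2}\Theta b^2.
\]
By \eqref{c2} and \eqref{z2}, the last term obeys the same bound. Consequently,
\begin{equation}\label{J}
|\ip{B(v,v)}{\varphi}|\lessapprox N^{3/2}(1+\Theta)b^2\lesssim\gamma N^{-\eta}b^2.
\end{equation}

\emph{Step 4: the cone condition at time $-\tau$.}
Take $\varphi=DU(-\tau)$. Since $q(a)\le0$,
\[
q(h(-\tau))\le-q(U(-\tau))-2\ip{\varphi}{h(-\tau)}\le CN+2|\ip{\varphi}{h(-\tau)}|.
\]
We have $|\ip{\varphi}{h(0)}|\lesssim N\|Ph(0)\|\le N^{1/2}b$. The equation for $h$, the bound $\|\Lambda^\kappa\varphi\|\le MN$, and \eqref{c2} give
\[
\Big|\frac{d}{dt}\ip{\varphi}{h}\Big|\lesssim Ne^{-\gamma t}V+e^{-2\gamma t}|\ip{B(v,v)}{\varphi}|+Nb.
\]
Integrate over $[-\tau,0]$, use \eqref{energy} and \eqref{J}, and multiply by $e^{-2\gamma\tau}$. The result is
\begin{equation}\label{bdry}
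q(v(-\tau))\le CNe^{-2\gamma\tau}+CN^{1/2}e^{-\gamma\tau}b+o(1)b^2,
\end{equation}
where $o(1)\to0$ as $N\to\infty$, uniformly for fixed $M$.

\emph{Step 5: conclusion.}
Pair \eqref{v} with $Dv$. By \eqref{cancel}, the large term $e^{-\gamma t}B(v,v)$ disappears and the linear transport term becomes the commutator:
\begin{align*}
q(v^0)+2\int_{-\tau}^0\cE(v)\,dt&=q(v(-\tau))+2\int_{-\tau}^0\ip{B(v,v)}{DU}\,dt\\
&\qquad-2\int_{-\tau}^0e^{\gamma t}\ip{R}{Dv}\,dt.
\end{align*}
Since $q(Pv^0)\ge-r^2$, the left side is at least $b^2-2r^2$. The first integral on the right is $o(1)b^2$ by \eqref{J}. The residual $R$ has frequencies at most $2N$, so $|\ip{R}{Dv}|\lesssim by$. Hence the second integral is also $o(1)b^2$, by \eqref{y}.

With \eqref{bdry} and Young's inequality we arrive at
\[
b^2\le C\big(Ne^{-2\gamma\tau}+r^2\big).
\]
If $\tau<\tau_0$, equality holds in \eqref{stop}. Then $Ne^{-2\gamma\tau}=b^2/\log^2N$, and so $b\lesssim r$ for large $N$. If $\tau=\tau_0$, then $b\lesssim N^{1/2}e^{-\log^2N}+r$. In both cases the first bound in \eqref{v0} gives the claim.
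\end{proof}

\subsection{Proof of Theorem \ref{thm:torus}}
The sets $\cM_N$ increase, and admissible numbers occur in every interval $[n,n+1]$ with $n\ge2$. It therefore suffices to treat large admissible $N$. Put
\[
\sigma=\frac\rho5,\qquad\mu=\frac{\alpha\sigma}{4},\qquad\tau=\mu N^{\alpha-\kappa},\qquad M_0=\sum_k|k|e^{4\sigma|k|^\alpha}|p_k|<\infty.
\]
Note that $\tau\to0$ as $N\to\infty$, and that $\tau\ge\tau_0$ for large $N$.

\emph{Step 1: an approximate backward solution.}
Solve the finite-dimensional system
\[
U'+\Lambda^\kappa U+PB(U,U)=0,\qquad U(0)=Pp,
\]
backward in time, and use the Gevrey weight
\[
w_t(k)=\exp\big((4\sigma+2tN^{\kappa-\alpha})|k|^\alpha\big),\qquad-2\tau\le t\le0.
\]
Its radius is at least $3\sigma$. For $|k|\le N$, the number $N^{\kappa-\alpha}|k|^\alpha$ dominates both $|k|^\kappa$ and $N^{\kappa-1}|k|$. Using \eqref{c3} and $|j+l|\le|j|+|l|$, we get
\[
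\frac{d}{dt}|U|_{w_t}\ge\big(N^{\kappa-1}-8|U|_{w_t}\big)|\Lambda U|_{w_t}\qquad\text{a.e.}
\]
If $N^{\kappa-1}>8M_0$, a continuity argument shows that $U$ exists on $[-2\tau,0]$ and that $|U|_{w_t}\le M_0$. The residual is $R=QB(U,U)$, and \eqref{c3} gives
\begin{equation}\label{res}
\|R\|\le|\Lambda^{-1}R|_1\le4M_0^2e^{-3\sigma N^\alpha}.
\end{equation}

\emph{Step 2: correcting a high-frequency error.}
Let $C_*$ be the constant in \eqref{smooth} for $s=12$, and set $\varepsilon=N^{-C_*-3}$. We claim that on the ball $\{z\in QH:|z|_1\le\varepsilon\}$ there is a continuous map $G$ into $PH$ with the following properties. First, $|G(z)|_1\le16\varepsilon^2$. Second, if a solution has $a(-\tau)=U(-\tau)+G(z)+z$, then
\begin{equation}\label{claim}
|a(0)-Pp|_1\le e^{-3\gamma\tau/4}.
\end{equation}

In this step we use the time variable $\ell=t+\tau\in[0,\tau]$. For continuous paths put
\[
\tn{h}=\sup_\ell e^{3\gamma\ell/4}|h(\ell)|_1.
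\]
Given $h$, define $\Phi(h)=f+g$, where $g$ takes values in $PH$ and
\begin{align*}
g'+\Lambda^\kappa g+2PB(U,g)&=-PB(h,h),&g(\tau)&=0,\\
f'+\Lambda^\kappa f+2B(U,f)&=-Q\big(B(h,h)+2B(U,g)\big)-R,&f(0)&=z.
\end{align*}
The first equation is solved backward. The second is solved forward, in the Duhamel sense. If $h$ is a fixed point, then $U+h$ solves \eqref{eq}.

By \eqref{c3},
\[
-\frac{d}{d\ell}|g|_1\le(\gamma+8M_0N)|g|_1+4N|h|_1^2.
\]
Since $\kappa>1$, we have $8M_0N\le\gamma/4$ for large $N$. Gronwall's inequality then gives
\begin{equation}\label{g}
|g(\ell)|_1\le16N^{1-\kappa}\tn{h}^2e^{-3\gamma\ell/2}\le\tn{h}^2e^{-3\gamma\ell/2}.
\end{equation}

For $f$ we use a Gevrey weight that penalizes low frequencies. With $k_N=\min\{|k|,N\}$, let
\[
W_\ell(k)=\exp\Big(\sigma(N^\alpha-k_N^\alpha)+\tfrac34\ell k_N^\kappa\Big).
\]
For $0\le x\le x'\le N$ and $\ell\le\tau$, the mean value theorem gives
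\[
\ell(x'^\kappa-x^\kappa)\le\frac\kappa\alpha\,\mu\,(x'^\alpha-x^\alpha)\le\sigma(x'^\alpha-x^\alpha).
\]
Consequently,
\[
W_\ell(k)\ge e^{3\gamma\ell/4},\qquad W_\ell(j+l)\le e^{2\sigma|j|^\alpha}W_\ell(l),\qquad\partial_\ell\log W_\ell(k)\le\tfrac34|k|^\kappa.
\]
The first of these is an equality for $|k|>N$, where both $z$ and the source term for $f$ are supported.

Apply Duhamel's formula, \eqref{c3}, \eqref{res}, \eqref{g} and the bound $|k|e^{-t|k|^\kappa/4}\lesssim t^{-1/\kappa}$. For $Y=\sup_\ell|f(\ell)|_{W_\ell}$ we obtain
\[
Y\le|z|_1+C\tau^{1-1/\kappa}\big(Y+\tn{h}^2+e^{-2\sigma N^\alpha}\big).
\]
Since $\tau^{1-1/\kappa}\to0$, this estimate also constructs $f$ by iteration. It shows that
\[
\tn{\Phi(h)}\le2|z|_1+2\tn{h}^2+e^{-2\sigma N^\alpha}.
\]
Thus $\Phi$ preserves the ball $\tn{h}\le4\varepsilon$. The same estimates, applied to differences, give
\[
\tn{\Phi(h)-\Phi(\tilde h)}\lesssim\varepsilon\tn{h-\tilde h},
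\]
as well as Lipschitz dependence on $z$. So $\Phi$ has a fixed point, which depends continuously on $z$. Set $G(z)=g(0)$ for this fixed point. The bound on $G$ follows from \eqref{g}. By \eqref{c3} and the same Duhamel estimate, solutions that are continuous in the norm $|\cdot|_1$ are unique. Hence $a=U+h$, and \eqref{claim} follows.

\emph{Step 3: closing the argument.}
Let $\pi$ be the radial retraction onto the ball $|z|_1\le\varepsilon$. Lemma \ref{lem:degree}, applied at time $-\tau$, gives an eternal solution satisfying \eqref{cone} and
\[
Pa(-\tau)=U(-\tau)+G(\pi z),\qquad z=Qa(-\tau).
\]
Apply Proposition \ref{prop} on $[-\tau-\tau_0,-\tau]$. By Step 1, the constant $M$ is independent of $N$, and $r\lesssim N^{1/2}\varepsilon^2$. Therefore $\|z\|\lesssim N\varepsilon^2$.

In particular, $\|a(-\tau)\|\lesssim1$, and so $\|a(-\tau-\gamma^{-1})\|\lesssim1$ by \eqref{growth}. Lemma \ref{lem:smooth} now gives $\|\Lambda^{12}z\|\lesssim N^{\kappa C_*}\le N^{2C_*}$. By interpolation,
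\[
|z|_1\lesssim\|\Lambda^3z\|\le\|z\|^{3/4}\|\Lambda^{12}z\|^{1/4}\lesssim N^{3/4+C_*/2}\varepsilon^{3/2}=N^{-3/4}\varepsilon.
\]
Hence $\pi z=z$ for large $N$, and \eqref{claim} applies. Since $\gamma\tau=\mu N^\alpha$, we have found $a(0)\in\cM_N$ with
\[
\|a(0)-p\|\le e^{-3\mu N^\alpha/4}+M_0e^{-4\sigma N^\alpha}\lesssim\exp\Big(-\frac{3\alpha\rho}{80}N^\alpha\Big).
\]

By \eqref{growth} and \eqref{smooth}, every Sobolev norm of $a(0)$ is bounded by a power of $N$. Since $3/80>1/30$, interpolation with a sufficiently high norm proves \eqref{rate}. Finally, trigonometric polynomials satisfy the hypothesis on $p$, which gives the density in $C^\infty$. \qed

\end{document}
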